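\documentclass[10pt]{iopart}
\usepackage{amssymb}

\begin{document}

\title{On the converse of the weak 5-dimensional Birkhoff theorem: A sharp fall-off threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gergely-Maartens (GM) space-time evades the 5-dimensional (5d) Birkhoff theorem, but Keresztes and Gergely identified it with the horizon metric of an extremal black hole. For negative cosmological constant we ask whether, conversely, this horizon metric determines the bulk, with no spatial symmetry assumed off the horizon. We prove that an analytic vacuum bulk is the black hole or the GM space-time if its transverse shear is $o(e^{-\chi})$ at each order, $\chi$ being the distance along a horizon section of constant expansion. With $O(e^{-\chi})$ the statement is false: we construct static analytic counterexamples depending on a free function, and classify all spherically symmetric bulks with this horizon. A sharp threshold is also found in every higher dimension. For closed sections we remove the cohomological hypothesis from the conditional uniqueness theorem of Katona and Lucietti.
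\end{abstract}

\section{Introduction}

Brane-world cosmology places our universe on a hypersurface of a 5-dimensional (5d) vacuum space-time, the bulk \cite{Maartens}. When the bulk shares the spatial symmetries of a Friedmann brane, the 5d Birkhoff theorem \cite{BCG} gives its metric as
\begin{equation}
ds^{2}=-f\,dt^{2}+\frac{dr^{2}}{f}+r^{2}d\Sigma_{\kappa}^{2},\qquad
f=\kappa-\frac{2m}{r^{2}}-\frac{\varepsilon\Gamma^{2}}{2}r^{2}. \label{Sch}
\end{equation}
Here $d\Sigma_{\kappa}^{2}$ has constant curvature $\kappa$, while $\varepsilon$ and $\Gamma$ give the sign and the scale of the cosmological constant.

The theorem misses the solutions whose symmetry orbits have constant radius. Gergely and Maartens (GM) obtained them as bulks for the Einstein static brane \cite{GM}. For $\varepsilon=-1$, the sign preferred in brane-worlds, they read
\begin{equation}
\fl \Gamma^{2}ds^{2}=-\left(A\cosh\sqrt{2}y+B\sinh\sqrt{2}y\right)^{2}dt^{2}+dy^{2}+d\chi^{2}+\sinh^{2}\chi\,d\Omega^{2}. \label{GM}
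\end{equation}
Keresztes and Gergely \cite{KG} recovered the theorem in a weak form by relating (\ref{GM}) to the degenerate horizon of (\ref{Sch}) with $\kappa=\varepsilon=-1$ and $m=-1/4\Gamma^{2}$, and similarly for $\varepsilon=1$. The horizon metrics are the anti-Nariai and Nariai products $AdS_{2}\times H^{3}$ and $dS_{2}\times S^{3}$ \cite{CDL}.

This leaves open whether other bulks have the same horizon metric. Li and Lucietti studied such inverse problems at first order in the distance from a compact horizon \cite{LL}. For $\varepsilon=1$, Katona and Lucietti \cite{KL} proved by an induction over all orders that the extremal black hole and the Nariai space-time are the only analytic bulks. Zhou \cite{Zhou} has since removed analyticity and treated further compact sections, under a condition which forces the cosmological constant to be positive.

Less is known for $\varepsilon=-1$. In four dimensions, Katona and Lucietti obtained uniqueness for a closed hyperbolic section under two hypotheses. Certain numbers must not be eigenvalues of the Laplacian, and certain first order deformations, labelled by harmonic 1-forms, must be absent. Whether the excluded deformations belong to exact solutions was left undecided. Generic linear perturbations of such horizons are not smooth \cite{HKS}.

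In this paper we treat $\varepsilon=-1$, mainly for the complete section $H^{3}$ which appears in (\ref{GM}). We prove a converse of the weak Birkhoff theorem under a fall-off condition, with no spectral hypothesis. We then show that the fall-off rate cannot be relaxed, by constructing an infinite-dimensional family of exact solutions. The main step is to prove that their expansion about the horizon converges.

Section 2 sets up this expansion, using the linearized equations of Appendix A. Section 3 proves uniqueness, both for hyperbolic space and for closed sections, where we also identify the deformations labelled by harmonic forms. Section 4 constructs and classifies the new bulks, with the help of two estimates derived in Appendix B. Section 5 discusses consequences and limitations, and Section 6 concludes.

\section{Vacuum space-times with a Gergely-Maartens horizon}

We let the bulk have dimension $n+2$, put $q=n-1$, and write the vacuum equations as
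\begin{equation}
E\equiv\mathrm{Ric}(g)+q\,g=0. \label{E}
\end{equation}
The 5d case with $\Gamma=1$ is $n=3$. Let $(S,\gamma)$ be a connected $n$-manifold of constant curvature $-1$. The symbols $\nabla$, div, tr and $|\cdot|$ refer to $\gamma$, and TF denotes the symmetric trace-free part. On trace-free symmetric tensors the Lichnerowicz operator is $\Delta_{L}=-\nabla^{2}-2n$.

Near a degenerate Killing horizon $\rho=0$ with section $S$, Gaussian null coordinates \cite{MI} give
\begin{equation}
g=\rho^{2}F\,dv^{2}+2\,dv\,d\rho+2\rho\,h\,dv+\mu. \label{GNC}
\end{equation}
The data $U=(F,h,\mu)$ are a function, a 1-form and a metric on $S$. They depend on $\rho$ but not on $v$. By a \textit{GM bulk} we mean a solution (\ref{GNC}) of (\ref{E}) whose data are real analytic near $\{0\}\times S$ and reduce at $\rho=0$ to
\begin{equation}
U_{0}=(-q,\,0,\,\gamma).
\end{equation}
We regard it as a germ along the horizon. Two GM bulks are \textit{equivalent} if an isometry of such germs maps horizon to horizon and preserves $\partial_{v}$ up to a constant factor. An equivalence is composed of an isometry of $S$, a rescaling $(v,\rho)\rightarrow(v/\ell,\ell\rho)$ with $\ell\neq0$, and a change of section.

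The known examples are
\begin{eqnarray}
g_{c}=-c^{-2}f(1+c\rho)\,dv^{2}+2\,dv\,d\rho+(1+c\rho)^{2}\gamma, \label{gc}\\
f(r)=-1+\frac{q\,r^{2}+2r^{-q}}{q+2}, \nonumber
\end{eqnarray}
with data $U_{c}$. For $c\neq0$ this is the extremal hyperbolic black hole. Its limit at $c=0$ is $g_{0}=-q\rho^{2}dv^{2}+2dv\,d\rho+\gamma$. For $n=3$ the substitution $v=(t-1/\rho)/2$ turns $g_{0}$ into the horizon metric of \cite{KG}, which is locally the GM space-time.

The tensor $\mu_{1}=\partial_{\rho}\mu|_{\rho=0}$ is twice the second fundamental form of the section along its transverse null normal. For a function $\beta$ on $S$, the section $v=\beta$ has null normal $\partial_{\rho}-\nabla\beta-\frac{1}{2}|\nabla\beta|^{2}\partial_{v}$. Passing to it leaves $U_{0}$ unchanged and gives \cite{LL}
\begin{equation}
\mu_{1}\rightarrow\mu_{1}-2\nabla\nabla\beta. \label{shift}
\end{equation}
We call a section \textit{normalized} if its transverse expansion is constant, and then define $c$ by $\mathrm{tr}\,\mu_{1}=2nc$. On such a section we expand
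\begin{equation}
\fl U=U_{c}+u,\qquad u=\sum_{k\geq1}u_{k}\rho^{k},\qquad u_{k}=\left(\phi_{k},\;h_{k},\;\sigma_{k}+\frac{\tau_{k}}{n}\gamma\right),\qquad \tau_{1}=0,
\end{equation}
with $\sigma_{k}$ trace-free. The \textit{shear coefficients} $\sigma_{k}$ are simply the trace-free parts of the Taylor coefficients of $\mu$.

Only the general form of the nonlinear terms will be needed. Consider the frame consisting of $e_{v}=\rho^{-1}\partial_{v}$, $e_{\rho}=\rho\partial_{\rho}$ and coordinate vectors of $S$. The only non-zero bracket is $[e_{v},e_{\rho}]=e_{v}$. The components of $g$ are $0,1,F,h,\mu$, and those of $g^{-1}$ are polynomial in $F,h,\mu^{-1}$. Hence the frame components of the curvature are finite sums of contractions of $U$, $\mu^{-1}$ and $\gamma$. Each term carries at most two derivatives $\rho\partial_{\rho}$ or $\nabla$ in total, and contains no explicit $\rho$. Expanding $\mu^{-1}$ in a geometric series we find
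\begin{equation}
2E(U_{0}+V)=\mathcal{L}V+\sum_{r\geq2}Q_{r}(V). \label{Q}
\end{equation}
Here $\mathcal{L}$ is linear. Each $Q_{r}$ is a sum of contractions of $r$ factors $V$, with at most two derivatives in total, and the sum of the norms of these contractions grows at most geometrically with $r$.

Put $z=U_{c}-U_{0}=\sum_{i\geq1}z_{i}\rho^{i}$. The tensors $z_{i}$ are parallel, and they vanish if $c=0$. As $g_{c}$ is a solution, (\ref{E}) is equivalent to
\begin{equation}
\mathcal{L}u=-\sum_{r\geq2}\left[Q_{r}(z+u)-Q_{r}(z)\right]\equiv\sum_{k}R_{k}\rho^{k}. \label{R}
\end{equation}
The source $R_{k}$ depends only on $u_{1},\ldots,u_{k-1}$, and vanishes when they do. Introduce
\begin{equation}
\fl w_{k}=(k+1)h_{k}+\mathrm{div}\,\sigma_{k}-\frac{q}{n}d\tau_{k},\qquad \lambda_{k}=q(k-1)(k+2). \label{w}
\end{equation}
By Appendix A, the $\rho\rho$, $\rho a$, trace-free $ab$ and $v\rho$ components of (\ref{R}) at order $k$ are
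\begin{eqnarray}
-k(k-1)\tau_{k}=R_{k}^{(1)}, \label{e1}\\
k\,w_{k}=R_{k}^{(2)}, \label{e2}\\
(\Delta_{L}-\lambda_{k})\sigma_{k}=R_{k}^{(3)}-\left[2\nabla w_{k}+\nabla\nabla\tau_{k}\right]^{\mathrm{TF}}\equiv J_{k}, \label{e3}\\
(k+1)\left[(k+2)\phi_{k}+\mathrm{div}\,h_{k}\right]-qk\tau_{k}=R_{k}^{(4)}. \label{e4}
\end{eqnarray}
We also show there that a series solving (\ref{e1})--(\ref{e4}) for all $k\geq1$ solves the remaining components of (\ref{E}).

\section{The cases in which the horizon metric determines the bulk}

In this section we prove the following two statements. On $H^{n}$ we denote by $\chi$ the distance from a chosen origin.

(a) \textit{Let $S=H^{n}$, $n\geq3$. A GM bulk is equivalent to one of the metrics $g_{c}$ if and only if it has a normalized section on which}
\begin{equation}
\int_{\chi\leq L}|\sigma_{k}|^{2}\,d\mathrm{vol}_{\gamma}=o(L)\qquad(L\rightarrow\infty) \label{fall}
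\end{equation}
\textit{for each $k\geq1$. In particular, it suffices that $|\sigma_{k}|=o(e^{-q\chi/2})$ for each $k$.}

(b) \textit{Let $S$ be closed, $n\geq2$. Suppose that $\Delta_{L}$ has no kernel on transverse trace-free tensors, and that no $\lambda_{k}$ with $k\geq2$ is an eigenvalue of $\Delta_{L}$ on trace-free tensors. Then, up to equivalence, the GM bulks are exactly the metrics obtained from $g_{c}$ by the replacement}
\begin{equation}
dv\rightarrow dv+\xi, \label{twist}
\end{equation}
\textit{where $\xi$ is a harmonic 1-form on $S$. All of them are locally isometric to $g_{c}$.}

Both proofs use the induction of \cite{KL}. Suppose that $u_{j}=0$ for $j<k$, so that $R_{k}=0$. Then $\tau_{k}=0$, by (\ref{e1}) if $k\geq2$ and by the normalization if $k=1$. Equation (\ref{e2}) gives $w_{k}=0$, and (\ref{e3}) becomes
\begin{equation}
\Delta_{L}\sigma_{k}=\lambda_{k}\sigma_{k}. \label{eig}
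\end{equation}
If this forces $\sigma_{k}=0$, then (\ref{w}) and (\ref{e4}) give $u_{k}=0$. If it does so for every $k$, analyticity gives $g=g_{c}$.

\textit{Case (a).} The metrics $g_{c}$ have $\sigma_{k}=0$, so the condition is necessary. For sufficiency we show that an eigentensor $\sigma$ obeying (\ref{fall}) vanishes. This is a statement of Rellich type, with the growth condition familiar from \cite{AH}. We reduce it to the theorem of Delay \cite{Delay} that $\Delta_{L}$ has no non-zero square integrable symmetric eigentensor on $H^{n}$, $n\geq3$.

Project $\sigma$ onto an isotypic component of the rotation group about the origin. This preserves the eigenvalue equation and does not increase the $L^{2}$ norm on any sphere $\chi=$ const. After radial parallel transport the projection is a function of $\chi$ with values in a finite-dimensional space. Let $Y$ be this function multiplied by $\sinh^{q/2}\chi$. Then $Y''=PY$, where the matrix $P$ is polynomial in $\coth\chi$ and $1/\sinh\chi$. In the variable $e^{-\chi}$ this system has a regular singular point at zero. Therefore, for some $\epsilon>0$,
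\begin{equation}
Y=\sum_{\mathrm{Re}\,\zeta\geq0}e^{\zeta\chi}p_{\zeta}(\chi)+O(e^{-\epsilon\chi}),
\end{equation}
with a finite sum and polynomial $p_{\zeta}$.

If the sum is not zero, its fastest growing terms have the form $\chi^{j}e^{\alpha\chi}$, with $j,\alpha\geq0$, times a non-zero trigonometric sum. The latter has positive mean square, which contradicts $\int^{L}|Y|^{2}d\chi=o(L)$. Thus $Y$ decays exponentially. Every projection of $\sigma$ is then square integrable, hence zero, and so $\sigma=0$.

\textit{Case (b).} We normalize the section by solving a Poisson equation for $\beta$ in (\ref{shift}). Then $\Delta_{L}\sigma_{1}=0$. On an Einstein manifold the divergence and the symmetrized derivative intertwine $\Delta_{L}$ with the Hodge Laplacian. Hence $\xi=\mathrm{div}\,\sigma_{1}/(2q)$ is harmonic, and so closed and divergence-free. The tensor $\nabla\xi$ is symmetric and trace-free, with $\Delta_{L}\nabla\xi=0$ and $\mathrm{div}\,\nabla\xi=-q\xi$. It follows that $\sigma_{1}+2\nabla\xi$ is a transverse trace-free element of the kernel. By hypothesis it vanishes:
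\begin{equation}
\mu_{1}=2c\gamma-2\nabla\xi. \label{harm}
\end{equation}

On the universal cover write $\xi=d\beta$, and let $(v',\rho')$ be the Gaussian null coordinates of the section $v=-\beta$. By (\ref{shift}) the new data have $\mu_{1}=2c\gamma$. A deck transformation changes $\beta$ by a constant period. It preserves $\partial_{v}$, the family of sections $v'=v+\beta=$ const, and their null normals. In the new coordinates it therefore acts by the same map of $H^{n}$, together with the translation of $v'$ by that period.

The new data do not depend on $v'$, so they descend to the closed manifold $S$, where they solve (\ref{R}) with $\sigma_{1}=0$. The spectral hypothesis and (\ref{eig}) now show that they equal $U_{c}$. Finally $v'-\beta$ is invariant under deck transformations, and using it as a coordinate gives (\ref{twist}).

Conversely, (\ref{twist}) is locally a change of coordinate. It yields a GM bulk for every $c$ and $\xi$, and by (\ref{shift}) its section $v=0$ satisfies (\ref{harm}).

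\section{New bulks with the same horizon metric}

From now on $S=H^{n}$, $n\geq3$, and the data are spherically symmetric, that is, $O(n)$-invariant. Thus
\begin{equation}
\fl \mu=\mu_{\parallel}\,d\chi^{2}+\mu_{\perp}\sinh^{2}\chi\,d\Omega^{2},\qquad \mu^{\mathrm{TF}}=(\mu_{\parallel}-\mu_{\perp})\Theta,\qquad \Theta=d\chi^{2}-\frac{\gamma}{n}.
\end{equation}
Let $k_{0}$ be the least positive integer with $\lambda_{k_{0}}>q^{2}/4$. For $n\leq16$, and in particular in 5d, $k_{0}=2$. For $k\geq k_{0}$ put $\nu_{k}=(\lambda_{k}-q^{2}/4)^{1/2}$. We prove the following statement.

(c) \textit{For every real $c$ and every convergent real series $a(\rho)=\sum_{k\geq k_{0}}a_{k}\rho^{k}$ there is exactly one spherically symmetric GM bulk $g_{c,a}$ with}
\begin{equation}
\mu_{1}=2c\gamma,\qquad \mu_{\parallel}-\mu_{\perp}=a(\rho)\chi^{2}+O(\chi^{4})\quad(\chi\rightarrow0). \label{axis}
\end{equation}
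\textit{It has the following properties.}

(c1) \textit{Each $u_{k}$, and each of its covariant derivatives, is $O(e^{-q\chi/2})$. If $c=0$, the solution exists on a collar $|\rho|<$ const of the whole horizon, and there $|u|\leq C\rho^{2}e^{-q\chi/2}$, with similar bounds for all derivatives $\nabla$ and $\rho\partial_{\rho}$.}

(c2) \textit{The metric is static. If $a\neq0$, no neighbourhood of a horizon point is isometric to a part of $g_{0}$ or of a metric (\ref{Sch}), or of its $(n+2)$-dimensional version.}

(c3) \textit{The bulks $g_{c,a}$ and $g_{c',a'}$ are equivalent if and only if $c'=\ell c$ and $a'(\rho)=a(\ell\rho)$ for some $\ell\neq0$. For $n\leq16$, every spherically symmetric GM bulk is equivalent to some $g_{c,a}$.}

\textit{The formal solution.} The first condition in (\ref{axis}) gives $u_{1}=0$. At order $k\geq2$, equations (\ref{e1}) and (\ref{e2}) determine $\tau_{k}$ and $w_{k}$. By Appendix B, (\ref{e3}) then has exactly one smooth invariant solution of the form $\sigma_{k}=[a_{k}\chi^{2}+O(\chi^{4})]\Theta$. Finally (\ref{w}) and (\ref{e4}) give $h_{k}$ and $\phi_{k}$. The formal solution is therefore unique, and $u_{k}=0$ for $k<k_{0}$.

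\textit{Convergence.} The two derivatives in $R_{k}$ cost a factor $k^{2}$, whereas the oscillating Green function of (\ref{e3}) gains only $1/k$. We gain a second factor $1/k$ from a weight which grows with $\chi$ at a rate proportional to $k$. Derivatives are controlled by Nagumo's device \cite{Nagumo} of weighting with the distance to the boundary of a complex domain.

An invariant tensor field is determined by its components $T(\chi)$, $\chi\in\mathbb{R}$, in a parallel orthonormal frame along a geodesic through the origin. We call it \textit{admissible} if it is smooth on $H^{n}$ and $T(\chi)$ extends holomorphically to the strip $|\mathrm{Im}\,\chi|<1$. On this strip put $x=|\mathrm{Re}\,\chi|$, $\delta=1-|\mathrm{Im}\,\chi|$ and
\begin{equation}
\fl W_{k,\alpha}=e^{k\Phi(x)-qx/2}\,\delta^{-\alpha},\qquad \Phi(x)=\int_{0}^{x}\omega,\qquad
\omega(x)=\left\{\begin{array}{ll}e^{-x}, & c=0,\\ 1, & c\neq0.\end{array}\right.
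\end{equation}
Fix $N=q+5$. In the rest of the convergence proof $C$ denotes constants independent of $k$ and $\alpha$. Appendix B establishes two estimates for admissible tensors.

First, if $\alpha\geq k$, then $\nabla T$ is admissible and
\begin{equation}
|T|\leq MW_{k,\alpha}\quad\Longrightarrow\quad|\nabla T|\leq C\alpha MW_{k,\alpha+1}. \label{est1}
\end{equation}
The same holds with $\omega W$ in place of $W$ on both sides.

Second, let $k\geq k_{0}$ and $(q+1)k\leq\alpha\leq Nk$. Then the solution of $(\Delta_{L}-\lambda_{k})\sigma=J$ with $\sigma=[a_{k}\chi^{2}+O(\chi^{4})]\Theta$ is admissible and
\begin{equation}
|J|\leq M\omega W_{k,\alpha}\quad\Longrightarrow\quad|\sigma|\leq Ck^{-2}(M+|a_{k}|)W_{k,\alpha}. \label{est2}
\end{equation}

We show by induction that $u_{k}$ is admissible and
\begin{equation}
|u_{k}|\leq M_{k}W_{k,Nk-6}, \label{ind}
\end{equation}
for constants $M_{k}$ to be specified, with $M_{k}=0$ for $k<k_{0}$. A term of $R_{k}$ contains $p\geq1$ factors $u_{j_{1}},\ldots,u_{j_{p}}$ and possibly some factors $z_{i}$. Let $j=j_{1}+\cdots+j_{p}\leq k$. By (\ref{est1}), its derivatives cost at most $Ck^{2}\delta^{-2}$. Apart from constants and the factors $M_{j_{i}}$ and $|z_{i}|$, the term is thus bounded by
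\begin{equation}
k^{2}\,e^{k\Phi-pqx/2}\,\delta^{-(Nj-6p+2)}.
\end{equation}
If $p\geq2$, then $e^{-(p-1)qx/2}\leq e^{-x}\leq\omega$. If $p=1$, a factor $z_{i}$ must be present, so $c\neq0$, $\omega=1$ and $j\leq k-1$. As $N\geq7$, in both cases the bound is at most $k^{2}\omega W_{k,Nk-10}$.

Put $Z=\sum|z_{i}|\rho^{i}$ and $\mathcal{M}=\sum M_{j}\rho^{j}$. By the structure of (\ref{Q}) there is a constant $C_{0}$ such that
\begin{equation}
\fl |R_{k}|\leq k^{2}G_{k}\,\omega W_{k,Nk-10},\qquad \sum_{k}G_{k}\rho^{k}=\sum_{r\geq2}C_{0}^{r}\left[(Z+\mathcal{M})^{r}-Z^{r}\right].
\end{equation}
Note that $G_{k}$ involves only the $M_{j}$ with $j<k$.

For $k\geq2$ we have $Nk-10\geq k$ and $Nk-8\geq(q+1)k$, so both estimates apply. Following the recursion we obtain in turn
\begin{eqnarray}
|\tau_{k}|+k^{-1}|w_{k}|\leq CG_{k}\,\omega W_{k,Nk-10}, \nonumber\\
|J_{k}|\leq Ck^{2}G_{k}\,\omega W_{k,Nk-8}, \nonumber\\
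|\sigma_{k}|\leq C(G_{k}+|a_{k}|)W_{k,Nk-8}, \\
|h_{k}|\leq C(G_{k}+|a_{k}|)W_{k,Nk-7}, \nonumber\\
|\phi_{k}|\leq C(G_{k}+|a_{k}|)W_{k,Nk-6}. \nonumber
\end{eqnarray}
Hence (\ref{ind}) holds with $M_{k}=C_{1}(G_{k}+|a_{k}|)$ for a fixed $C_{1}$. This recursion says that
\begin{equation}
\mathcal{M}=C_{1}\sum_{k}|a_{k}|\rho^{k}+C_{1}\sum_{r\geq2}C_{0}^{r}\left[(Z+\mathcal{M})^{r}-Z^{r}\right].
\end{equation}
The right hand side is analytic in $(\rho,\mathcal{M})$ near $(0,0)$, where it vanishes together with its $\mathcal{M}$-derivative. By the implicit function theorem $\mathcal{M}$ converges, so $M_{k}\leq C\rho_{*}^{-k}$ for some $\rho_{*}>0$.

The series for $u$ therefore converges locally uniformly in the complex domain
\begin{equation}
|\rho|<\rho_{*}\,e^{-\Phi(x)}\delta^{N}. \label{dom}
\end{equation}
The functions $F,\mu_{\parallel},\mu_{\perp}$ are even in $\chi$, the component of $h$ is odd, and $\mu_{\parallel}=\mu_{\perp}$ at $\chi=0$. So the data are analytic on the axis as well. Near $\rho=0$ the tensor $\mu$ is positive definite, and $E$ vanishes because its Taylor series does. This proves existence.

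\textit{Property (c1).} For $c=0$ we have $\Phi\leq1$, and all the claims follow from (\ref{est1}), (\ref{ind}) and (\ref{dom}).

For general $c$, let $\mathcal{A}_{k}$ be the space of invariant tensors whose components, for real $\chi\rightarrow\infty$, have the form
\begin{equation}
e^{-q\chi/2}\left[\sum_{k_{0}\leq j\leq k}\left(c_{j}^{+}e^{i\nu_{j}\chi}+c_{j}^{-}e^{-i\nu_{j}\chi}\right)+O(e^{-\chi})\right],
\end{equation}
where every derivative of the remainder is also $O(e^{-\chi})$. This space is preserved by $\nabla$ and by contraction with parallel tensors. Since $q\geq2$, a product of two of its elements contributes only to the remainder.

Suppose that $u_{j}\in\mathcal{A}_{j}$ for $j<k$. Then $R_{k},\tau_{k},w_{k},J_{k}\in\mathcal{A}_{k-1}$. The frequencies $\nu_{j}$ increase strictly, so the source of the radial equation (\ref{Y}) does not contain $\nu_{k}$. After subtracting a trigonometric particular solution, that equation becomes $Y''+\nu_{k}^{2}Y=O(e^{-2\chi})Y+O(e^{-\chi})$. By Gronwall's inequality $Y$ is bounded. By variation of constants it is then a combination of $e^{\pm i\nu_{k}\chi}$ up to $O(e^{-\chi})$, and the equation gives the same for its derivatives. Thus $\sigma_{k}$, and with it $u_{k}$, lies in $\mathcal{A}_{k}$.

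\textit{Property (c2).} Let $K$ be the 1-form dual to $\partial_{v}$. In an Einstein space the twist $*(K\wedge dK)$ is closed. By symmetry it is a function times the volume form of the unit sphere. The function is therefore constant, and it is zero by regularity on the axis. As $K$ is time-like for small $\rho\neq0$, the metric is static.

At each point of the comparison metrics there is a time-like 2-plane $\Pi$ such that the curvature operator is a scalar on each of $\Lambda^{2}\Pi$, $\Pi\wedge\Pi^{\perp}$ and $\Lambda^{2}\Pi^{\perp}$. Call these scalars $\kappa_{1},\kappa_{2},\kappa_{3}$. For $g_{c}$ the plane is $\Pi_{c}=\mathrm{span}(\partial_{v},\partial_{\rho})$, and the scalars tend to $-q,0,-1$ as $\rho\rightarrow0$.

Let $a_{k}$ be the first non-zero coefficient of $a$. Then $u=O(\rho^{k})$ and $\tau_{k}=0$, while $\sigma_{k}\neq0$ on a dense subset of $S$. Fix a point of this subset and a vector $X$ there with $\sigma_{k}(X,X)\neq0$. The identity $\mathrm{Riem}_{\rho a\rho b}=-\frac{1}{2}\partial_{\rho}^{2}\mu_{ab}+\frac{1}{4}\mu^{cd}\partial_{\rho}\mu_{ac}\partial_{\rho}\mu_{bd}$ gives
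\begin{equation}
\mathrm{Riem}(e_{\rho},X,e_{\rho},X)=-\frac{k(k-1)}{2}\rho^{k}\sigma_{k}(X,X)+O(\rho^{k+1}). \label{curv}
\end{equation}

Suppose that a plane $\Pi$ as above exists for $g_{c,a}$ over this point, for arbitrarily small $\rho\neq0$. In the frame of Section 2, the metrics and the curvatures of $g_{c,a}$ and $g_{c}$ differ by $O(\rho^{k})$. So the curvature operator has a simple eigenvalue near $-q$, whose eigenline is within $O(\rho^{k})$ of $\Lambda^{2}\Pi_{c}$. This line must be $\Lambda^{2}\Pi$, since the other two spaces have dimension at least three.

Consequently the components $\pi_{1}\in\Lambda^{2}\Pi$ and $\pi_{3}\in\Lambda^{2}\Pi^{\perp}$ of $e_{\rho}\wedge X$ are $O(\rho^{k})$. As $e_{\rho}\wedge X$ has zero norm, the left hand side of (\ref{curv}) equals
\begin{equation}
(\kappa_{1}-\kappa_{2})\,g(\pi_{1},\pi_{1})+(\kappa_{3}-\kappa_{2})\,g(\pi_{3},\pi_{3})=O(\rho^{2k}).
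\end{equation}
This contradicts (\ref{curv}).

\textit{Property (c3).} If $\nabla\nabla\beta$ is a constant multiple of $\gamma$, its divergence gives $q\,d\beta=0$. By (\ref{shift}), a section on which $\mu_{1}$ is a constant multiple of $\gamma$ is therefore unique up to translation in $v$. An equivalence between two of our bulks thus reduces to a rescaling and an isometry of $H^{n}$.

If the isometry fixes the origin, we obtain the stated relation, and rescalings realize it for every $\ell$. If it moves the origin, each $|\sigma_{k}|$ is invariant under two distinct point reflections, hence under a translation. Since it decays, it vanishes. Then $a=a'=0$ and the relation holds again.

Now take any spherically symmetric GM bulk, and normalize its section with a radial $\beta$. Then $\Delta_{L}\sigma_{1}=0$. By Appendix B the smooth invariant solutions of this equation form a one-dimensional space. It contains $(\nabla\nabla\beta_{0})^{\mathrm{TF}}$, where $\beta_{0}$ is a regular radial solution of $\nabla^{2}\beta_{0}=1$, and this tensor is non-zero by the divergence argument above. A further change of section by a multiple of $\beta_{0}$ therefore achieves $\mu_{1}=2c\gamma$. Equation (\ref{axis}) now defines an analytic function $a=O(\rho^{2})$. If $k_{0}=2$, uniqueness identifies the bulk with $g_{c,a}$.

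\section{Discussion}

In 5d we have $\nu_{k}^{2}=2k^{2}+2k-5$, and the first non-zero shear coefficient of $g_{c,a}$ is elementary:
\begin{equation}
\sigma_{k}=\frac{15\,a_{k}}{\lambda_{k}(\lambda_{k}+3)}\left[\nabla\nabla\,\frac{\sin\nu_{k}\chi}{\nu_{k}\sinh\chi}\right]^{\mathrm{TF}}.
\end{equation}
It oscillates with amplitude proportional to $e^{-\chi}$. By (c1) no higher coefficient decays more slowly. Thus in (a) the symbol $o$ cannot be replaced by $O$, either in the integral or in the pointwise condition. This is so for every $n\geq3$ and for every value of the expansion $c$.

The choice $a=\rho^{k}$ gives a bulk whose data agree with those of $g_{c}$ through order $k-1$, but which is not locally isometric to $g_{c}$ at the horizon. Hence no finite number of transverse derivatives on the complete horizon singles out the black hole or the GM space-time, even among static analytic solutions.

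The solutions with $c=0$ carry complete branes. In $g_{0}$ the hypersurface $\rho=\rho_{0}>0$ is the Einstein brane of (\ref{GM}) with $B=\pm A$ \cite{KG}. For small $\rho_{0}$ it is also time-like in $g_{0,a}$, and by (c1) its two fundamental forms differ from those of the Einstein brane by $O(e^{-\chi})$. Doubling the region $\rho\leq\rho_{0}$, with the brane matter defined by the Lanczos equation, gives an inhomogeneous brane which tends to the Einstein brane at large distance. Its bulk has exactly the GM horizon.

For $n=2$ the transverse trace-free tensors have $\Delta_{L}=-2$, and the positive spectrum of $\Delta_{L}$ on trace-free tensors is that of the scalar Laplacian \cite{KL}. The hypothesis of (b) then says only that no number $k^{2}+k-2$, $k\geq2$, is a scalar eigenvalue. This is the spectral hypothesis of Katona and Lucietti. Their second hypothesis is not needed for local uniqueness: the deformations (\ref{harm}) all integrate, and they only alter the global identification of $v$.

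Some questions remain open. We do not decide which closed hyperbolic 3-manifolds satisfy the hypothesis of (b), nor what happens when it fails. For $c\neq0$ the neighbourhood (\ref{dom}) narrows as $\chi\rightarrow\infty$, and we make no claim about extending any $g_{c,a}$ to a conformal boundary at large $\rho$. For metrics which are only smooth, the proofs in Section 3 give agreement to infinite order at the horizon.

\section{Concluding Remarks}

The weak Birkhoff theorem of \cite{KG} obtains the GM space-time from the horizon of an extremal black hole. For negative cosmological constant we have found the fall-off under which this relation can be reversed. If the shear coefficients of a normalized section are $o(e^{-\chi})$, an analytic 5d bulk with the GM horizon is that black hole or the GM space-time itself. The cosmological symmetries of the bulk are then a conclusion rather than an assumption.

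At the rate $O(e^{-\chi})$ uniqueness gives way to a free analytic function. This function and the transverse expansion classify all spherically symmetric bulks, up to one rescaling. The situation is thus quite different from that of a positive cosmological constant, where the round horizon admits only the two known bulks \cite{KL,Zhou}.

\appendix

\section{The linearized Einstein equations of the horizon metric}

Let $D$ be the connection of $g_{0}$. For a perturbation $p$, the standard variation formula \cite{Besse} is
\begin{equation}
\fl (\mathcal{L}p)_{\mu\nu}=(\Delta_{L}^{g_{0}}p)_{\mu\nu}+2q\,p_{\mu\nu}+2D_{(\mu}b_{\nu)},\qquad
b_{\nu}=D^{\mu}p_{\mu\nu}-\frac{1}{2}D_{\nu}p^{\mu}{}_{\mu}.
\end{equation}
At order $k$ we take
\begin{equation}
p=\rho^{k+2}\phi\,dv^{2}+2\rho^{k+1}h\,dv+\rho^{k}m,\qquad m=\sigma+\frac{\tau}{n}\gamma. \label{p}
\end{equation}
In the two-dimensional factor, $dv$ is dual to $\partial_{\rho}$, and
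\begin{equation}
\fl D\,dv=-q\rho\,dv^{2},\qquad \Gamma_{\rho\rho}^{\mu}=0,\qquad D_{v}D_{\rho}\rho^{k}=qk\rho^{k},\qquad D^{2}\rho^{k}=qk(k+1)\rho^{k}.
\end{equation}
With $w$ defined as in (\ref{w}) it follows that
\begin{equation}
\fl b_{v}=\rho^{k+1}\left[(k+2)\phi+\mathrm{div}\,h\right],\qquad b_{\rho}=-\frac{k}{2}\rho^{k-1}\tau,\qquad b_{a}=\rho^{k}\left(w+\frac{1}{2}d\tau\right)_{a}. \label{b}
\end{equation}

The operator $\Delta_{L}^{g_{0}}$ respects the product decomposition, and the direction of $dv$ is parallel. So $\Delta_{L}^{g_{0}}p$, like $p$, has no $\rho\rho$, $\rho a$ or $v\rho$ component. Its $ab$ component is $\rho^{k}[\Delta_{L}-qk(k+1)]m_{ab}$. Hence
\begin{eqnarray}
(\mathcal{L}p)_{\rho\rho}=-k(k-1)\rho^{k-2}\tau, \nonumber\\
(\mathcal{L}p)_{\rho a}=k\rho^{k-1}w_{a}, \nonumber\\
(\mathcal{L}p)_{ab}=\rho^{k}\left[(\Delta_{L}-\lambda_{k})m_{ab}+2\nabla_{(a}w_{b)}+\nabla_{a}\nabla_{b}\tau\right], \\
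(\mathcal{L}p)_{v\rho}=\rho^{k}\left\{(k+1)\left[(k+2)\phi+\mathrm{div}\,h\right]-qk\tau\right\}. \nonumber
\end{eqnarray}
In the frame of Section 2 these give (\ref{e1})--(\ref{e4}).

Suppose that a formal series solves these equations at all orders, and that the frame components of $E$ first fail to vanish at order $k\geq1$. The order $k$ part of $E$ then has the form (\ref{p}) with $\sigma=0$. The leading order of the contracted Bianchi identity says that its covector $b$ vanishes. By (\ref{b}), the components $b_{\rho}$, $b_{a}$ and $b_{v}$ give successively $\tau=0$, $h=0$ and $\phi=0$. This is a contradiction, so $E$ vanishes to all orders.

\section{Estimates for spherically symmetric tensors}

\textit{The derivative estimate (\ref{est1}).} An invariant tensor is a sum of products of $d\chi$ and $\gamma$, with coefficients depending on $\chi$. Since $\nabla d\chi=\coth\chi\,(\gamma-d\chi^{2})$, we have
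\begin{equation}
(\nabla T)(\chi)=A_{1}T'(\chi)+\coth\chi\,A_{2}T(\chi),
\end{equation}
with constant linear maps $A_{1},A_{2}$ depending only on the rank. The pole at $\chi=0$ is removable because $\nabla T$ is smooth. So $\nabla T$ is admissible.

On the disc of radius $\delta/(2\alpha)$ about a point of the strip, $W_{k,\alpha}$ and $\omega$ change by bounded factors, since $\alpha\geq k$ and $0<\Phi'\leq1$. Cauchy's estimate gives the required bound for $T'$. For $|\chi|\geq1/(2\alpha)$ we have $|\coth\chi|\leq C\alpha$, which bounds the second term. On the remaining disc the weights are comparable to $1$, and the maximum principle applied to $\nabla T$ completes the proof.

\textit{The radial equation.} Write $\sigma=s\Theta$ and $J=j\Theta$. Smoothness and invariance make $s$ and $j$ even, and zero at $\chi=0$. From $\nabla^{2}\Theta=-2n\coth^{2}\chi\,\Theta$, the equation $(\Delta_{L}-\lambda_{k})\sigma=J$ reads
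\begin{equation}
s''+q\coth\chi\,s'+\left(\lambda_{k}-\frac{2n}{\sinh^{2}\chi}\right)s=-j.
\end{equation}
With $s=\psi\sinh^{2}\chi$ it becomes
\begin{equation}
\psi''+(q+4)\coth\chi\,\psi'+(\lambda_{k}+2q+4)\psi=-\frac{j}{\sinh^{2}\chi}.
\end{equation}
A regular solution with $\psi(0)=a_{k}$ satisfies
\begin{equation}
\fl \psi(\chi)=a_{k}-\int_{0}^{\chi}\!dt\int_{0}^{t}\!dt'\left(\frac{\sinh t'}{\sinh t}\right)^{q+4}\left[(\lambda_{k}+2q+4)\psi(t')+\frac{j(t')}{\sinh^{2}t'}\right]. \label{Volt}
\end{equation}
For every $k\geq1$, iteration of this Volterra equation gives a unique solution, which is even. For admissible $J$ it is holomorphic near zero, and it continues to the whole strip, which contains no other singular point. As $\sinh^{2}\chi\,\Theta$ is smooth, $\sigma$ is admissible.

For $k\geq k_{0}$ we also use $Y=s\sinh^{q/2}\chi$, which obeys
\begin{equation}
Y''+\nu_{k}^{2}Y=\frac{(q+2)(q+4)}{4\sinh^{2}\chi}\,Y-j\sinh^{q/2}\chi. \label{Y}
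\end{equation}

\textit{The estimate (\ref{est2}).} Write $\nu=\nu_{k}$ and note that $k/C\leq\nu\leq qk$. On the disc $|\chi|\leq1/k$ the weight $W_{k,\alpha}$ is comparable to $1$, because $\alpha\leq Nk$ and $k\geq2$. There the maximum principle gives $|j/\sinh^{2}\chi|\leq Ck^{2}M$. Along rays in this disc the ratio of hyperbolic sines in (\ref{Volt}) is bounded. Iteration therefore gives $|\psi|+|\psi'|/k\leq C(M+|a_{k}|)$, and hence
\begin{equation}
|s|+|s'|/k\leq Ck^{-2}(M+|a_{k}|)\qquad(|\chi|\leq1/k). \label{disc}
\end{equation}

Now let $\chi=x+i\eta$ lie outside the disc. We take $x,\eta\geq0$; the other quadrants are treated in the same way. Join a point $\chi_{0}$ with $|\chi_{0}|=1/k$ to $\chi$ as follows. If $x\geq1/k$, go along the real axis from $1/k$ to $x$ and then vertically. If $x<1/k$, go vertically from the circle. For $t$ on this path,
\begin{equation}
\fl |\sin\nu(\chi-t)|,\;|\cos\nu(\chi-t)|\leq e^{\nu(\eta-\mathrm{Im}\,t)},\qquad \frac{1}{\nu}\int\frac{|dt|}{|\sinh t|^{2}}\leq C.
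\end{equation}
Apply variation of constants to (\ref{Y}), and Gronwall's inequality to $|Y(t)|e^{-\nu\,\mathrm{Im}\,t}$. This gives
\begin{equation}
\fl |Y(\chi)|\leq Ce^{\nu\eta}\left(|Y(\chi_{0})|+\frac{|Y'(\chi_{0})|}{\nu}\right)+\frac{C}{\nu}\int e^{\nu(\eta-\mathrm{Im}\,t)}|j(t)|\,|\sinh t|^{q/2}\,|dt|.
\end{equation}
The quantity $|\sinh t|\,e^{-\mathrm{Re}\,t}$ is comparable to $\min(|t|,1)$, which does not decrease along the path. Dividing by $(|\sinh\chi|\,e^{-x})^{q/2}$ and using (\ref{disc}), we obtain
\begin{eqnarray}
|s(\chi)|\,e^{qx/2}\leq Ck^{-2}(M+|a_{k}|)\,e^{\nu\eta}+\frac{CM}{k}\,I, \label{last}\\
I=\int e^{\nu(\eta-\mathrm{Im}\,t)}\,\omega(\mathrm{Re}\,t)\,e^{k\Phi(\mathrm{Re}\,t)}\,(1-\mathrm{Im}\,t)^{-\alpha}\,|dt|. \nonumber
\end{eqnarray}

Since $\alpha\geq\nu$, we have $e^{\nu\eta}\leq\delta^{-\alpha}$. As $\omega=\Phi'$, the horizontal part of $I$ is at most $k^{-1}e^{k\Phi(x)}\delta^{-\alpha}$. On the vertical part, $(1-\mathrm{Im}\,t)^{-\alpha}\leq\delta^{-\alpha}e^{-\alpha(\eta-\mathrm{Im}\,t)}$ and $\alpha-\nu\geq k$, so this part obeys the same bound. Substituting in (\ref{last}) gives (\ref{est2}).

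\end{document}
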